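# Covariance and positivity of energy for light-cone charges of arbitrary finite statistics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Buchholz and Roberts described charges by morphisms of the observable algebra of a future light cone. For simple charges they proved that covariance is stable under composition and conjugation and implies the spectrum condition. For general finite statistics they left open both the covariance of subobjects and the spectrum condition. We settle both questions under their hypotheses. We also prove three results that are new even for simple charges: a limit formula for the charged translations, additivity of the energy–momentum spectrum, and a localization theorem for the canonical extension to Minkowski space.

## 1. Introduction

### 1.1 Previous results

Buchholz and Roberts [BR] treat *simple* hypercone localized morphisms. Their classes form an Abelian group and obey Bose or Fermi statistics (Theorem 4.9). The covariant ones form a subgroup (Theorem 5.6) and have positive energy (Theorem 6.2). About arbitrary finite statistics the authors write in their conclusions:

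> "we have not been able to show that the property of covariance of composite morphisms is stable under forming subrepresentations and to establish the spectrum condition."

They also note in Section 6 that the usual argument for additivity of the energy does not apply in their setting.

Ciolli, Ruzzi and Vasselli [CRV] later obtained parastatistics and conjugates for hypercones in a cohomological formulation. We therefore claim no novelty for that categorical structure. Alazzawi and Dybalski [AD] observed that the Minkowski extensions of simple covariant morphisms are irreducible and are hypercone localized within each light cone. Positivity of energy for the radiation field of external charges is proved in [BCRV]. To my knowledge the two quoted questions have remained open.

For charges localized in double cones or spacelike cones of Minkowski space the corresponding results are classical [DHR, BF]. The difficulty in the light cone is that translations act only by endomorphisms of a reducible algebra. They therefore have no evident action on intertwiner spaces.

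### 1.2 Setting

The metric has signature $(+,-,-,-)$, and $V$ is the open forward cone. Put
$$\mathcal P=\mathbb R^4\rtimes SL(2,\mathbb C),\qquad \mathcal S=\overline V\rtimes SL(2,\mathbb C).$$
For $X\subset V$, let $X^c$ be the open spacelike complement of $X$ in $V$. A *hypercone* is the causal completion in $V$ of a pointed open convex hyperbolic cone with elliptical base on the hyperboloid $H=\{p\in V:p^2=1\}$.

We use the following standing hypotheses of [BR, §§2–3]. The Minkowski net in (H1) is the one constructed there from the net on $V$.

* **(H1)** $O\mapsto\mathfrak A(O)\subset B(\mathcal H)$ is a local net of unital C\*-algebras over double cones, with $\dim\mathcal H>1$. It is covariant under a continuous positive energy representation $U_0$ of the Poincaré group. The invariant unit vector $\Omega$ spans the translation invariant vectors and is cyclic for each $\mathfrak A(O)$.

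Write $\alpha_\lambda=\operatorname{Ad}U_0(\lambda)$ and $\omega_0=\langle\Omega,\cdot\,\Omega\rangle$. Let $\mathfrak A_M$ be the C\*-algebra generated by all $\mathfrak A(O)$. For $X\subset V$, let $\mathfrak A(X)$ be generated by the $\mathfrak A(O)$ with $O\subset X$ and $\overline O\subset V$. Put $\mathcal R(X)=\mathfrak A(X)''$.

* **(H2)** $\mathcal M:=\mathcal R(V)$ is a factor.
* **(H3)** $\mathcal M\cap\mathfrak A(C^c)'=\mathcal R(C)$ for every hypercone $C$.

A *morphism* is a unital \*-homomorphism $\sigma:\mathfrak A(V)\to\mathcal M$, and $\iota$ is the inclusion. Put
$$(\sigma,\tau)=\{T\in\mathcal M: T\sigma(A)=\tau(A)T\text{ for all }A\in\mathfrak A(V)\}.$$
Equivalence, irreducibility and subobjects refer to these spaces.

A morphism is *localized in* $X$ if it is the identity on $\mathfrak A(X^c)$. Let $\Delta$ consist of the morphisms which, for every hypercone, are equivalent to one localized there. This is the criterion of [BR] without its simplicity condition (b). *Finite statistics* has its usual meaning, recalled in Section 3. Simple morphisms have finite statistics, since they are invertible.

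A morphism $\sigma\in\Delta$ is *covariant* if there is a strongly continuous unitary function $u$ on a neighbourhood $\mathcal N$ of $1$ in $\mathcal S$ such that:

* **(C1)** $\Gamma_\lambda:=u(\lambda)U_0(\lambda)^*\in\mathcal M$;
* **(C2)** $\operatorname{Ad}u(\lambda)\circ\sigma=\sigma\circ\alpha_\lambda$;
* **(C3)** $u(\lambda)u(\mu)u(\lambda\mu)^*\in(\sigma,\sigma)$ whenever $\lambda,\mu,\lambda\mu\in\mathcal N$.

This is [BR, Definition 5.1], with ${}^\lambda\sigma=\operatorname{Ad}\Gamma_\lambda^*\circ\sigma$. For reducible $\sigma$ the multiplier in (C3) may be non-Abelian.

An *implementation* of $\sigma$ is a continuous unitary representation of $\mathcal P$ satisfying (C1) and (C2) on all of $\mathcal S$. We write $\operatorname{sp}U$ for the energy–momentum spectrum of $U$.

### 1.3 The result

**Theorem.** *Assume (H1)–(H3). Let $\sigma,\tau\in\Delta$ be covariant and of finite statistics.*

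**(A)** *$\sigma$ has a unique implementation $U_\sigma$. Every $T\in(\sigma,\tau)$ satisfies $TU_\sigma(\lambda)=U_\tau(\lambda)T$ for all $\lambda\in\mathcal P$.*

**(B)** *$\operatorname{sp}U_\sigma\subset\overline V$.*

**(C)** *The covariant morphisms of finite statistics are closed under subobjects, direct sums, products and conjugates.*

**(D)** *If $\sigma,\tau$ are irreducible, then every subobject $\rho$ of $\sigma\tau$ satisfies*
$$\operatorname{sp}U_\sigma+\operatorname{sp}U_\tau\subset\operatorname{sp}U_\rho .$$

**(E)** *Let $\sigma_M$ be the canonical extension of $\sigma$ to $\mathfrak A_M$, given for local $A$ by*
$$\sigma_M(A)=U_\sigma(x)^*\sigma(\alpha_xA)U_\sigma(x),\qquad x\in\overline V,\quad \alpha_xA\in\mathfrak A(V).$$

1. *Suppose $\sigma$ is localized in a hypercone $C$. Then $\sigma_M$ is the identity on $\mathfrak A(O)$ for every double cone $O\subset\mathbb R^4$ spacelike to $C$.*
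2. *On every spacelike cone, $\sigma_M$ is unitarily equivalent to the vacuum representation.*
3. *The operators in $B(\mathcal H)$ intertwining $\sigma_M$ and $\tau_M$ are exactly the elements of $(\sigma,\tau)$.*

Parts (B) and (C) answer the questions of [BR]. Part (B) follows from an explicit formula, (9) below, for the lightlike translations in terms of the boost cocycle.

Contracting lightlike translations by boosts is Mautner's device, already used in [BR, Lemmas 5.3 and 5.4]. Those arguments depend on $\sigma(\mathfrak A(C))''=\mathcal R(C)$, which is the simplicity condition. Lemmas 6 and 7 below replace it.

We often use the following consequence of the cyclicity of $\Omega$.

**(RS)** $\Omega$ separates $\mathfrak A(O)'$. A bounded net in $\mathfrak A(O)'$ tends strongly to $0$ if it does so on $\Omega$.

## 2. Caps

Let $p\in V$ and $r=\sqrt{p^2}$. The points of $H$ that are not spacelike to $p$ form the closed hyperbolic ball $\mathsf b(p)$ with centre $p/r$ and radius $|\log r|$ [BR, Appendix]. Since $H$ is a Cauchy surface of $V$, points with disjoint balls are spacelike separated.

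A *cap* is the causal completion $\{p:\mathsf b(p)\subset K\}$ of an open hyperbolic half-space $K\subset H$. The distance $\delta$ from $p/r$ to the plane $p_3=0$ satisfies $\sinh\delta=|p_3|/r$. Hence the caps are the Lorentz transforms of $D^0$, where
$$D^a=\{p\in V:\ 2(p_3\cosh a+p_0\sinh a)>|p^2-1|\}.$$
Each $D^a$ is a boost of $D^0$.

We identify a cap with the open round disc that it determines on the sphere $S^2$ of null directions. Then $D^c$ is the complementary disc, inclusions correspond to inclusions, and disjoint discs give spacelike caps. We write $\overline D$ for the closed disc, and $D\Subset D'$ if $\overline D\subset D'$. A double cone with closure in $V$ lies in $D^c$ for all sufficiently small discs $D$.

Every hypercone contains a cap. If $D\Subset D'$, there is a hypercone between $D$ and $D'$, because in the Klein ball, for $0<k<1$,
$$\{v_3>k\}\subset\{v_3>k|v|\}\subset\{v_3>0\}.$$
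So hypercones may be replaced by caps in the definition of $\Delta$.

Caps also satisfy duality:
$$\mathcal M\cap\mathfrak A(D^c)'=\mathcal R(D).\tag{1}$$
Indeed, for $D=D^0$, (H3) puts an element of the left side in $\mathcal R(D^a)$ for every $a>0$. Boost it back into $\mathcal R(D^0)$ and let $a\to0$.

**Lemma 1.**

(a) *If $D\Subset D'$, then $\lambda D\subset D'$ for all $\lambda\in\mathcal S$ near $1$.*

(b) *If $q\in S^2\setminus\overline D$ and $x\in\overline V$, then $D\cup(D+x)$ lies in a cap $D'$ with $q\notin\overline{D'}$.*

(c) *If $\overline{D_1}\cap\overline{D_2}=\emptyset$, then $D_1+x$ is spacelike to $D_2$ for all small $x\in\mathbb R^4$.*

(d) *Let $0<k<1$ and $k'=\sqrt{1-k^2}$. Let $D_\pm$ be the caps with discs $\{\pm v_3>k\}$. Then $D_-+x$ is spacelike to $D_+$ for every $x$ in*
$$\mathcal K_k=\{x:\ |x_0|+k'|x_\perp|\le-kx_3\},\qquad x_\perp=(x_1,x_2).$$

*Proof.* For $p\in D^0$ we have $2p_0>2p_3>1-p_0^2$, so $p_0>1/3$. For $x\in\overline V$ and $a\ge0$,
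$$|(p+x)^2-1|<2p_3+4p_0x_0+x_0^2,$$
$$2\big((p_3+x_3)\cosh a+(p_0+x_0)\sinh a\big)\ge 2p_3+2p_0\sinh a-2x_0 .$$
Thus $D^0+x\subset D^a$ whenever $\sinh a\ge5x_0+2x_0^2$.

Together with continuity of the Lorentz action on $S^2$, this gives (a). It gives (b) in a frame where $D=D^0$ and $q$ is the south pole. For (c), enlarge both discs slightly, write $x$ as a difference of small vectors in $V$, and use (a).

For (d), take $p\in D_+$ and $p'\in D_-$. Put $\xi=p'-p$ and $m=p_0+p_0'$. Then $\xi^2<0$, $|\xi_0|\le m$, $|\xi_\perp|\le k'm$ and $\xi_3\le-km$. For $x\in\mathcal K_k$ it follows that $\xi\cdot x\le0$ and $x^2\le0$. Hence $(\xi+x)^2<0$. ∎

**Lemma 2.** *If $D\Subset D'$, every nonzero projection $E\in\mathcal R(D)$ equals $ww^*$ for an isometry $w\in\mathcal R(D')$.*

*Proof.* We follow Borchers [Bo]. His lemma concerns a unitary group $U(t)$ with positive generator and projections $E,F$. It says that if $FE=0$ and $[F,U(t)EU(-t)]=0$ for small $|t|$, then $FU(t)E=0$ for all $t$.

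Let $1-F$ be the central support of $E$ in $\mathcal R(D')$. By (1), $F\in\mathcal R(D'^c)$. By Lemma 1(c), Borchers' lemma applies to the time translations. Averaging $FU_0(t)E\Omega=0$ over $t$ gives $\omega_0(E)F\Omega=0$. So $F=0$ by (RS).

Suppose $Z\in\mathcal R(D')'$ and $ZE\Omega=0$. Applying (RS) with $O\subset D'\cap D^c$ gives $ZE=0$, and hence $Z=0$. Thus $\mathcal R(D')'$ acts with a cyclic and separating vector on both $\mathcal H$ and $E\mathcal H$. These two actions are therefore unitarily equivalent. A unitary intertwiner $w:\mathcal H\to E\mathcal H$ lies in $\mathcal R(D')$. ∎

## 3. The tensor category

This section adapts arguments of [DHR, BF] and records the identities needed later.

### Extensions and products

If $\sigma,\tau$ are localized in $D$, then $(\sigma,\tau)\subset\mathcal R(D)$ by (1).

Let $\sigma\in\Delta$ and let $D'$ be any cap. On $\mathfrak A(D')$ we have $\sigma=\operatorname{Ad}T$, where $T\in(\sigma',\sigma)$ is unitary and $\sigma'$ is localized in $D'^c$. So $\sigma$ extends normally to $\mathcal R(D')$, compatibly with inclusions and intertwiners. We keep the name $\sigma$ for the extension. If $\sigma$ is localized in $D'$, then $\sigma(\mathcal R(D'))\subset\mathcal R(D')$ by (1).

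Fix a base point $q\in S^2$. Let $\mathfrak B_q\supset\mathfrak A(V)$ be the norm closure of the directed union of the $\mathcal R(D)$ with $q\notin\overline D$. The morphisms in $\Delta$ localized in such caps extend to endomorphisms of $\mathfrak B_q$. They represent all classes in $\Delta$.

They form a tensor C\*-category under composition. The product of $S\in(\sigma,\sigma')$ and $T\in(\tau,\tau')$ is $S\sigma(T)$, which also shows that $\sigma\tau\in\Delta$. We have $(\iota,\iota)=\mathbb C$ by (H2).

Lemma 2 provides subobjects $w^*\sigma(\cdot)w$ and direct sums $\sum_i w_i\sigma_i(\cdot)w_i^*$. These belong to $\Delta$, since the constructions can be made inside any cap and their results are unique up to equivalence.

### The symmetry

Let $\sigma$ be localized in $D$. On a given $\mathfrak A(O)$ it equals $\operatorname{Ad}T$ for some $T\in\mathcal R(D)$, as one sees by transporting $\sigma$ to a tiny disc in $D$. It follows that morphisms localized in disjoint discs commute.

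Choose unitaries $S\in(\sigma,\sigma')$ and $T\in(\tau,\tau')$ with $\sigma',\tau'$ localized in discs with disjoint closures. Put
$$\varepsilon(\sigma,\tau)=\tau(S^*)T^*S\sigma(T)\in(\sigma\tau,\tau\sigma).$$
This is unchanged if one of $\sigma',\tau'$ is moved within a disc disjoint from that of the other. The space of such pairs of discs in $S^2\setminus\{q\}$ is connected, so $\varepsilon$ is independent of the choices.

Consequently $\varepsilon$ is natural in both arguments and satisfies
$$\varepsilon(\tau,\sigma)\varepsilon(\sigma,\tau)=1,\qquad\varepsilon(\rho\sigma,\tau)=\varepsilon(\rho,\tau)\rho(\varepsilon(\sigma,\tau)).$$
If $T\in(\tau',\tau)$ is unitary and $\tau'$ is localized away from $\sigma$, the definition gives
$$\sigma(T)=\varepsilon(\tau,\sigma)T.\tag{2}$$

For morphisms localized in a fixed $D$, products and the symmetry can be computed inside the invariant algebra
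$$\mathfrak B(D)=C^*(\mathfrak A(V),\mathcal R(D)).$$
They are therefore independent of $q\notin\overline D$. We will use this freedom to change the base point.

### Finite statistics

A *left inverse* of $\sigma$ is a unital completely positive map $\phi:\mathfrak B_q\to\mathcal M$ with $\phi(\sigma(A)X\sigma(B))=A\phi(X)B$. With $\varepsilon=\varepsilon(\sigma,\sigma)$, the operator $\phi(\varepsilon)$ is a self-adjoint element of $(\sigma,\sigma)$.

An irreducible $\sigma$ has *finite statistics* if this scalar is nonzero for some $\phi$. A general $\sigma$ has finite statistics if it is a finite direct sum of such irreducibles.

A *conjugate* of $\sigma$ is an object $\bar\sigma$ with $r\in(\iota,\bar\sigma\sigma)$ and $\bar r\in(\iota,\sigma\bar\sigma)$ such that
$$\bar r^*\sigma(r)=1=r^*\bar\sigma(\bar r).$$
Objects with conjugates have finite-dimensional intertwiner spaces and are closed under products, direct sums and subobjects [LR]. If $\sigma$ is localized in $D$, we take $\bar\sigma$ localized there too.

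**Lemma 3.** *Let $\sigma$ have a conjugate, and let $\phi$ be a left inverse that is faithful on $(\sigma,\sigma)$. Then $\phi(\varepsilon)$ is invertible.*

*Proof.* Put $t=\varepsilon(\bar\sigma,\sigma)r$. By naturality,
$$\sigma(\bar r^*)\varepsilon\sigma(t)=\sigma(\bar r^*)\varepsilon(\sigma\bar\sigma,\sigma)\sigma(r)=\bar r^*\sigma(r)=1 .$$
For a projection $E\in(\sigma,\sigma)$ we have $E\varepsilon=\varepsilon\sigma(E)$, so $E=\sigma(\bar r^*)\varepsilon\sigma(Et)$. Hence $\phi(E)=\bar r^*\phi(\varepsilon)Et$. The kernel projection of $\phi(\varepsilon)$ therefore vanishes. Since $(\sigma,\sigma)$ is finite-dimensional, $\phi(\varepsilon)$ is invertible. ∎

**Proposition 4.** *Finite statistics is equivalent to the existence of a conjugate. If $\rho$ is irreducible with finite statistics, then for some $d$ there is an invertible subobject $\gamma$ of $\rho^d$ such that $\bar\rho$ is a subobject of $\gamma^{-1}\rho^{d-1}$.*

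*Proof.* If $\sigma$ has a conjugate, apply Lemma 3 to each irreducible summand $\rho$, with the left inverse $\|r\|^{-2}r^*\bar\rho(\cdot)r$.

Conversely, let $\rho$ be irreducible with $\phi(\varepsilon)=\chi\ne0$.

*Faithfulness.* Let $X\in\mathcal R(D)$, where $\rho$ is localized in $D$. Take a unitary $T\in(\rho',\rho)$ with $\rho'$ localized away from $D$. By (2), $TX=\rho(X)\varepsilon\rho(T)$, so $\phi(TX)=\chi XT$. The Schwarz inequality gives $\phi(X^*X)\ge\chi^2T^*X^*XT$.

*Antisymmetrizers.* The operators $s_i=\operatorname{sgn}(\chi)\rho^{i-1}(\varepsilon)$ represent the adjacent transpositions of the symmetric groups. The antisymmetrizers $A_n$ satisfy
$$A_n=\tfrac1n\rho(A_{n-1})\big(1-(n-1)s_1\big)\rho(A_{n-1}),\qquad \phi(A_n)=\tfrac{1-(n-1)|\chi|}{n}A_{n-1}.$$
Positivity forces $d=1/|\chi|\in\mathbb N$. Then $A_d\neq0$, and $A_{d+1}=0$ by faithfulness.

*The determinant.* Let $v\in(\gamma,\rho^d)$ be an isometry with $vv^*=A_d$, where $\gamma$ is localized away from $\rho$. Since $A_{d+1}=0$, only Young diagrams with at most $d$ rows occur in the representation of $S_{2d}$. By Pieri's rule, $A_d\rho^d(A_d)$ has rank one in the diagram $(2^d)$ and vanishes in all other such diagrams. Hence $\varepsilon(\gamma,\gamma)=\pm1$.

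Let $X$ lie in a cap algebra of $\mathfrak B_q$, and let $T\in(\gamma',\gamma)$ be unitary with $\gamma'$ localized away from $X$ and $\gamma$. Then $\gamma(X)=TXT^*$ and $\gamma(T)=\pm T$, so $\gamma(T^*XT)=X$. Thus $\gamma$ is an automorphism of $\mathfrak B_q$. Its inverse is normal on cap algebras and localized where $\gamma$ is. The same holds for equivalent automorphisms, so $\gamma^{-1}\in\Delta$.

*The conjugate.* By naturality, $v=\varepsilon(\rho,\rho^d)\rho(v)=\pm s_d\cdots s_1\rho(v)$. Also $\rho(v)^*s_j=-\rho(v)^*$ for $2\le j\le d$, and $A_{d+1}=0$ gives $\rho(v)^*s_1\rho(v)=1/d$. Hence $v^*\rho(v)=\pm1/d$.

The morphism $\tau=\gamma^{-1}\rho^{d-1}$ commutes with $\rho$, and $v\in(\iota,\tau\rho)$. Choose the sign in $e=\pm dv^*$ so that $e\rho(v)=1$. Then $P=\tau(e)v\in(\tau,\tau)$ satisfies
$$Pv=\tau(e\rho(v))v=v,\qquad P^2=\tau(e)Pv=P.$$
Let $w\in(\bar\rho,\tau)$ be an isometry onto the range of $P$. Put $r=w^*v$ and $\bar r^*=e\rho(w)$. Then $\bar r^*\rho(r)=e\rho(v)=1$ and $\bar\rho(\bar r^*)r=w^*Pw=1$. ∎

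## 4. Boost estimates

In this section and the next, $\sigma$ has finite statistics and is localized in a cap $D$. Put $\mathcal E=(\sigma,\sigma)\subset\mathcal R(D)$, and let $G$ be its compact unitary group.

Let $u$ satisfy (C1)–(C3). Then $u(1)\in G$, and (C3) with $\mu=1$ gives $u(\lambda)u(1)^*\in Gu(\lambda)$. So $u(1)^*u(\cdot)$ again satisfies (C1)–(C3). We henceforth assume $u(1)=1$.

**Lemma 5.** *Suppose every $u(\lambda)$ near $1$ normalizes $\mathcal E$. Then $\sigma$ has an implementation $U$ with $u(\lambda)\in GU(\lambda)$ near $1$. The same holds with $SL(2,\mathbb C)$ in place of both $\mathcal S$ and $\mathcal P$.*

*Proof.* A continuous local homomorphism $v$ from $\mathcal S$ into a topological group agrees near $1$ with a continuous homomorphism on $\mathcal P$. On translations, put $v(x)=v(x/n)^n$ for large $n$ and $v(x-y)=v(x)v(y)^{-1}$, where $x,y\in\overline V$. On $SL(2,\mathbb C)$, use simple connectivity. The semidirect product relation holds on generators.

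The inner automorphisms form the identity component of $\operatorname{Aut}\mathcal E$. So near $1$ we can write $u(\lambda)=g_\lambda v(\lambda)$, with $g_\lambda\in G$ continuous and $v(\lambda)\in\mathcal E'$. By (C3), the multiplier of $v$ lies in the centre of $\mathcal E$.

On the range of each minimal central projection, $v$ is thus a local projective representation. Extend it as above. Bargmann's theorem [Ba] says that continuous projective unitary representations of $\mathcal P$ and of $SL(2,\mathbb C)$ lift to continuous unitary representations. Let $U$ be the direct sum of the lifts.

Conditions (C1) and (C2) hold for $U$ near $1$ and are preserved by products. They therefore hold on $\mathcal S$. ∎

For $\Lambda\in SL(2,\mathbb C)$, the operator $u(\Lambda)$ normalizes both $\mathcal M$ and $\sigma(\mathfrak A(V))$, and hence $\mathcal E$. Lemma 5 gives a representation $B$ of $SL(2,\mathbb C)$ satisfying (C1) and (C2). Any such representation commutes with $\mathcal E$, because continuous homomorphisms of $SL(2,\mathbb C)$ into compact Lie groups are trivial.

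Choose future null vectors $l,l'$ whose directions $[l]\neq[l']$ lie outside $\overline D$. Let $\Lambda_s$ be the boosts with $\Lambda_sl=e^sl$ and $\Lambda_sl'=e^{-s}l'$. Put
$$\beta_s=\alpha_{\Lambda_s},\qquad B_s=B(\Lambda_s),\qquad W_s=B_sU_0(\Lambda_s)^*.$$
Then $W_s\in(\beta_s\sigma\beta_{-s},\sigma)$, and $\beta_s\sigma\beta_{-s}$ is localized in $\Lambda_sD$. These discs shrink to $[l]$ as $s\to\infty$.

We write $\operatorname{Lim}$ for the weak operator limit along a fixed ultrafilter tending to $s=+\infty$.

**Lemma 6.** *Let $h_s\in G$ be arbitrary. Put $T_s=h_sW_s$ and $\phi(X)=\operatorname{Lim}T_s^*XT_s$ for $X\in B(\mathcal H)$. Then $\kappa=\phi(\varepsilon)$ is an invertible element of $\mathcal E$. For every cap $D_1$ containing $D$ and $[l]$,*
$$\kappa Y^*Y\kappa\le\phi(Y^*Y)\qquad\text{for all }Y\in\sigma(\mathfrak A(D_1))'.\tag{3}$$
*In particular, such a $Y$ vanishes if $YT_s\to0$ strongly.*

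*Proof.* If $[l]\notin\overline{D'}$, then $\sigma=\operatorname{Ad}T_s$ on $\mathcal R(D')$ for large $s$. So $\phi$ restricts to a left inverse for the base point $[l]$.

Let $E\in\mathcal E$ be a nonzero projection. Since $B_s$ commutes with $\mathcal E$, we have $T_s^*ET_s=\beta_s(h_s^*Eh_s)$. By (RS) and compactness,
$$\omega_0(\phi(E))\ge\min_{h\in G}\omega_0(h^*Eh)>0.$$
Lemma 3 now shows that $\kappa$ is invertible.

For large $s$, the disc $\Lambda_sD$ lies in $D_1$ and away from $D$. Thus $T_s\in\mathcal R(D_1)$. Formula (2), with a base point outside $\overline{D_1}$, gives $\sigma(T_s)=\varepsilon T_s$. By normality, $Y$ commutes with $\sigma(T_s)^*=T_s^*\varepsilon$. Hence
$$Y\,T_s^*\varepsilon T_s=T_s^*\varepsilon\,YT_s.\tag{4}$$
Apply this to a vector $\Psi$. The left side has weak limit $Y\kappa\Psi$, and the right side has norm $\|YT_s\Psi\|$. Weak lower semicontinuity of the norm gives (3). ∎

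**Lemma 7.** *Let $D_0\supset D$ be a cap with $\Lambda_sD_0\subset D_0$ for $s\ge0$. If $Z_s\in\mathcal R(D_0)$ is bounded and tends strongly to $0$ as $s\to\infty$, then so does $B_sZ_sB_s^*$.*

*Proof.* Take a base point outside $\overline{D_0}$. The conjugate equations give the standard expansion
$$Z_s=\bar r^*\sigma(Z_s'),\qquad Z_s'=\bar\sigma(Z_s)r\in\mathcal R(D_0).$$
Since $\bar\sigma$ is unitarily implemented on $\mathcal R(D_0)$, we have $Z'_s\to0$ strongly. The operators $\beta_s(Z_s')$ lie in $\mathcal R(D_0)$ and tend to $0$ on $\Omega$. By (RS) they tend to $0$ strongly. As $\sigma$ is also unitarily implemented on $\mathcal R(D_0)$,
$$\|B_sZ_sB_s^*\Psi\|\le\|\bar r\|\,\|\sigma(\beta_sZ_s')\Psi\|\to0 .\qquad∎$$

## 5. Proof of (A) and (B)

Keep the notation of Section 4.

**Proposition 8.** *If $l$ is sufficiently small in its direction, then $u(l)$ normalizes $\mathcal E$. If $u$ and $B$ are restrictions of an implementation $U$, then $U(l)$ commutes with $\mathcal E$ and is the strong limit of $W_sU_0(l)W_s^*$.*

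*Proof.* Work in a frame where $[l]$ and $[l']$ are antipodal. Choose caps $D\subset D_1\Subset D_0$ such that $D_1$ and $D_0$ are complements of small discs centred at $[l']$. Both are mapped into themselves by $\Lambda_s$ for $s\ge0$. In particular $W_s\in\mathcal R(D_1)$.

By Lemma 1(a), take $l$ so small that $D_1+tl\subset D_0$ for $0\le t\le1$. Put $l_s=e^{-s}l$.

*Step 1: scaling.* For small $s\ge0$, (C3) shows that $u(l)u(\Lambda_s)$ and $u(\Lambda_s)u(l_s)$ both lie in $Gu(l,\Lambda_s)$. So $u(l)\in GB_su(l_s)B_s^*G$. Since $B$ commutes with $G$, iteration gives this for all $s\ge0$. Thus, for suitable $g_s,h_s\in G$,
$$u(l)=g_sB_su(l_s)B_s^*h_s^*=g_sW_s\,X_s\,U_0(l)\,T_s^*,\tag{5}$$
where $X_s=\beta_s(\Gamma_{l_s})$ and $T_s=h_sW_s$. For an implementation we take $g_s=h_s=1$.

By (C2), $\Gamma_x$ commutes with $\alpha_x(A)$ whenever $A$ and $\alpha_x(A)$ both lie in $\mathfrak A(D^c)$. Fix $O$ with $\overline O\subset V$. For large $s$, both $O$ and $O+l$ lie in $(\Lambda_sD)^c$, so $X_s$ commutes with $\mathfrak A(O+l)$. Also $\|X_s\Omega-\Omega\|=\|\Gamma_{l_s}\Omega-\Omega\|\to0$. By (RS),
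$$X_s\to1\quad\text{strongly}.\tag{6}$$

*Step 2: localization of the cocycle.* Let $A\in\mathfrak A(D_0^c)$ and put
$$Y=u(l)^*Au(l)-\alpha_{-l}(A).$$
Both $\operatorname{Ad}u(l)$ and $\alpha_l$ map $\sigma(\mathfrak A(D_1))$ into $\mathcal R(D_0)$. Hence $Y\in\sigma(\mathfrak A(D_1))'$.

Moreover, $A$ commutes with $g_sW_s$ and with $\alpha_l(T_s)$. So (5) and (6) give
$$YT_s=T_s\,\alpha_{-l}(X_s^*AX_s-A)\to0\quad\text{strongly}.$$
By Lemma 6, $Y=0$. This says that $\Gamma_l$ commutes with $A$. By (1), and the same argument for each $l_s$,
$$\Gamma_{l_s}\in\mathcal R(D_0)\qquad(s\ge0).\tag{7}$$

*Step 3: the limit.* Put
$$Q_s=W_sU_0(l)W_s^*=B_sU_0(l_s)B_s^*.$$
By (5),
$$Q_s=(B_s\Gamma_{l_s}^*B_s^*)\,g_s^*u(l)h_s .\tag{8}$$
By (7) and Lemma 7, the first factor tends strongly to $1$. For $E\in\mathcal E$, Lemma 7 also gives
$$Q_sEQ_s^*-E=B_s\big(\alpha_{l_s}(E)-E\big)B_s^*\to0 .$$
Choose a sequence $s\to\infty$ along which $g_s\to g$ and $h_s\to h$. By (8), $Q_s$ converges strongly along it to the unitary $g^*u(l)h$. This unitary therefore commutes with $\mathcal E$, so $u(l)$ normalizes $\mathcal E$. If $g_s=h_s=1$, no subsequence is needed and the limit is $U(l)$. ∎

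Conjugation by a unitary intertwiner preserves (C1)–(C3). Given any null direction, we can therefore move $\sigma$ away from it and apply Proposition 8.

**Existence.** Shrink $\mathcal N$ to the product of $\{x\in\overline V:x_0<\delta\}$ and a neighbourhood in $SL(2,\mathbb C)$. Each such $x$ is a sum of two null vectors, which can be subdivided arbitrarily finely. By Proposition 8 and (C3), every $u(\lambda)$ normalizes $\mathcal E$. Lemma 5 gives an implementation.

**Naturality and uniqueness.** Small null translations and $SL(2,\mathbb C)$ generate $\mathcal P$. So every implementation commutes with $\mathcal E$, by Proposition 8.

Let $U_1,U_2$ be implementations of $\sigma,\tau$. Then $w_1U_1w_1^*+w_2U_2w_2^*$ is an implementation of $\sigma\oplus\tau$. It commutes with $w_2Tw_1^*$ for each $T\in(\sigma,\tau)$, so $TU_1=U_2T$. The case $\sigma=\tau$, $T=1$ gives uniqueness. This proves (A).

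**Positivity.** Taking powers and adjoints in Proposition 8, we obtain for all real $t$
$$\boxed{\,U_\sigma(tl)=\operatorname*{s-lim}_{s\to\infty}\ W_s\,U_0(tl)\,W_s^*\,}\tag{9}$$
Let $f\in L^1(\mathbb R)$. By dominated convergence, $\int f(t)U_0(tl)\,dt=0$ implies $\int f(t)U_\sigma(tl)\,dt=0$. Hence the generator of $t\mapsto U_\sigma(tl)$ is positive.

This holds for every future null vector $l$, after moving $\sigma$ if necessary. Therefore
$$\operatorname{sp}U_\sigma\subset\bigcap_l\{p:p\cdot l\ge0\}=\overline V,$$
which is (B). ∎

## 6. Proof of (E)

By (C2), $\sigma_M$ is a well-defined representation of $\mathfrak A_M$, covariant under $U_\sigma$ (cf. [BR, §7]). By (A), the elements of $(\sigma,\tau)$ intertwine $\sigma_M$ and $\tau_M$.

Let $\sigma$ be localized in $D$, and choose $l,l'$ as before. For $u=U_\sigma$, formulas (5) and (6) need no smallness of $l$. Thus $W_s^*U_\sigma(tl)W_s\to U_0(tl)$ strongly. Also $W_s^*\sigma(A)W_s\to A$ in norm for $A\in\mathfrak A(V)$. Hence
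$$W_s^*\sigma_M(A)W_s\to A\quad\text{strongly, for }A\in\mathfrak Q_l:=\bigcup_{t\ge0}\alpha_{-tl}(\mathfrak A(V)).\tag{10}$$

**Part 1.** First let $D\Subset D_1$, and let $O\subset\mathbb R^4$ be spacelike to $D_1$. We claim that $l\cdot x>0$ for $x\in\overline O$ and $[l]\in D_1$.

Normalize $l\cdot l'=2$. For large $t$, the point $p=(e^tl+e^{-t}l')/2$ lies in $H\cap D_1$. The inequality $(p-x)^2\le0$ reads
$$1+x^2\le e^t\,l\cdot x+e^{-t}\,l'\cdot x .$$
So $l\cdot x\ge0$ for every $[l]\in D_1$. Equality would force $x^2\le-1$, and then $l\cdot x$ would change sign at nearby null directions. This proves the claim. It follows that $\overline O+tl\subset V$ for large $t$, so $\mathfrak A(O)\subset\mathfrak Q_l$.

Choose $[l]\in D_1\setminus\overline D$ and $A\in\mathfrak A(O)$. By locality, $Y=\sigma_M(A)-A$ commutes with $\sigma(\mathfrak A(D_1))$. For large $s$, $A$ commutes with $W_s\in\mathcal R(D_1)$. So (10) gives
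$$YW_s=W_s\big(W_s^*\sigma_M(A)W_s-A\big)\to0 .$$
By Lemma 6, $\sigma_M(A)=A$.

Now let $\sigma$ be localized in $X$, a hypercone or a cap. Choose $D\Subset D_1\subset X$ and a unitary $T\in(\sigma',\sigma)\subset\mathcal R(X)$ with $\sigma'$ localized in $D$. Then $\sigma_M=\operatorname{Ad}T\circ\sigma'_M$ is the identity on every $\mathfrak A(O)$ with $O$ spacelike to $X$. This proves Part 1, for caps as well as hypercones.

We record a consequence. The cocycle $\Gamma^\sigma_\lambda=U_\sigma(\lambda)U_0(\lambda)^*$ intertwines $\alpha_\lambda\sigma_M\alpha_\lambda^{-1}$ with $\sigma_M$. For $\sigma$ localized in $D$, Part 1 and (1) give
$$\Gamma_\lambda^\sigma\in\mathcal R(D')\qquad\text{if }\lambda\in\mathcal S\text{ and }D\cup\lambda D\subset D'.\tag{11}$$

**Part 2.** A spacelike cone is contained in a Poincaré transform of $\mathbb R_+K$, where $K$ is a compact subset of the wedge $\{x_3<-|x_0|\}$. For $k$ near $1$ we have $K\subset\mathcal K_k$.

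Pick $a\in D_-$. By Lemma 1(d), $a+\mathbb R_+K$ is spacelike to $D_+$. Transport $\sigma$ into $D_+$, and apply Part 1 and Poincaré covariance.

**Part 3.** By passing to $\sigma\oplus\tau$, it suffices to show that $\mathcal F:=\sigma_M(\mathfrak A_M)'$ equals $\mathcal E$. We use Lemma 6 with $h_s=1$.

*The algebra $\mathfrak Q_l$ is irreducible.* For $X\in\mathfrak Q_l'$ and $A\in\mathfrak Q_l$,
$$\langle A^*\Omega,U_0(tl)X\Omega\rangle=\langle X^*\Omega,U_0(-tl)A\Omega\rangle .$$
By the spectrum condition this function of $t$ is constant. So $X\Omega$ has momentum support in $\mathbb R_{\ge0}\,l$. The spectral projection of the open ray $\mathbb R_{>0}\,l$ is orthogonal to arbitrarily small rotations of itself, so it vanishes by strong continuity. Thus $X\Omega\in\mathbb C\Omega$, and $X$ is a scalar by (RS).

*The algebra $\mathcal F$ is finite-dimensional.* By (10), $\phi(\mathcal F)\subset\mathfrak Q_l'=\mathbb C$. So $\phi$ is a state on $\mathcal F$. By (3), every nonzero projection $P\in\mathcal F$ has $\phi(P)\ge\|\kappa^{-1}\|^{-2}$. This bounds the size of any orthogonal family of nonzero projections, so $\mathcal F$ is finite-dimensional. The action $\operatorname{Ad}B$ of $SL(2,\mathbb C)$ on $\mathcal F$ is therefore trivial.

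*Identification with $\mathcal E$.* Put $L=\operatorname{Lim}W_s^*\varepsilon B_s$. For $A\in\mathcal R(D)$ we have $LA\Omega=\kappa_A\Omega$, where
$$\kappa_A=\operatorname{Lim}\,W_s^*\varepsilon W_s\,\beta_s(A)\in\mathcal M .$$
Let $A_1\in\mathfrak A(V)$ be local. Then $\sigma(A_1)$ lies in some $\mathcal R(D')$ with $[l]\notin\overline{D'}$. For large $s$ it commutes with $\beta_s(A)$. It also commutes with $W_s^*\varepsilon W_s$, since $W_s\sigma(A_1)W_s^*=\sigma^2(A_1)$. So $\kappa_A\in\mathcal E$. As $\mathcal R(D)\Omega$ is dense and $\mathcal E\Omega$ is closed, $L\mathcal H\subset\mathcal E\Omega$.

Let $S\in\mathcal F$. Apply (4) to $\Omega$ and use $SW_s\Omega=B_sS\Omega$. This gives $S\kappa\Omega=LS\Omega=E\Omega$ for some $E\in\mathcal E$. Since $S\kappa-E$ commutes with $\mathfrak A(D^c)$, (RS) yields $S=E\kappa^{-1}\in\mathcal E$. ∎

## 7. Proof of (C)

**Subobjects and sums.** Let $w\in(\rho,\sigma)$ be an isometry. By (A), $ww^*$ commutes with $U_\sigma$. So $w^*U_\sigma w$ is a unitary representation satisfying (C2) for $\rho$. Its cocycle $w^*\Gamma^\sigma_\lambda\alpha_\lambda(w)$ lies in $\mathcal M$ for $\lambda\in\mathcal S$. Thus $\rho$ is covariant. Direct sums were treated in Section 5.

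**Products.** Let $\sigma,\tau$ be localized in $D$, where $D\Subset D'\Subset D''$ and $q\notin\overline{D''}$. For $\lambda\in\mathcal S$ near $1$, (11) gives $\Gamma^\tau_\lambda\in\mathcal R(D')$, and Lemma 1(a) gives $\lambda D'\subset D''$. By normality,
$$U_\sigma(\lambda)\sigma(X)U_\sigma(\lambda)^*=\sigma(\alpha_\lambda X),\qquad X\in\mathfrak B(D').\tag{12}$$
The algebra $\mathfrak B(D')$ contains $\tau(\mathfrak A(V))$, and it contains $\Gamma^\tau_\mu$ for small $\mu\in\mathcal S$.

Put $u(\lambda)=\sigma(\Gamma_\lambda^\tau)U_\sigma(\lambda)$. This is strongly continuous and satisfies (C1). By (12) it satisfies (C2) for $\sigma\tau$, and
$$u(\lambda)u(\mu)=\sigma\big(\Gamma^\tau_\lambda\alpha_\lambda(\Gamma^\tau_\mu)\big)U_\sigma(\lambda\mu)=u(\lambda\mu).$$
So $\sigma\tau$ is covariant. As in Lemma 5, the local representation $u$ extends to an implementation. By uniqueness,
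$$U_{\sigma\tau}(\lambda)=\sigma(\Gamma_\lambda^\tau)U_\sigma(\lambda)\qquad\text{for }\lambda\in\mathcal S\text{ near }1.\tag{13}$$

**Conjugates.** It suffices to treat an irreducible covariant $\rho$. The invertible subobject $\gamma$ of $\rho^d$ from Proposition 4 is covariant by the preceding steps.

Put $\Gamma_\lambda=\Gamma^\gamma_\lambda$ and $\Theta_\lambda=\gamma^{-1}(\Gamma_\lambda^*)$. The function $\Theta$ is strongly continuous near $1$ in $\mathcal S$. By (12) for $\gamma$,
$$\gamma\big(\Theta_\lambda\alpha_\lambda(\gamma^{-1}A)\Theta_\lambda^*\big)=\alpha_\lambda(A),\qquad 
\gamma\big(\Theta_\lambda\alpha_\lambda(\Theta_\mu)\big)=\alpha_\lambda(\Gamma_\mu^*)\Gamma_\lambda^*=\gamma(\Theta_{\lambda\mu}).$$
Hence $\Theta_\lambda U_0(\lambda)$ satisfies (C1)–(C3) for $\gamma^{-1}$. So $\gamma^{-1}\rho^{d-1}$ is covariant, and so is its subobject $\bar\rho$. ∎

## 8. Proof of (D)

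Part (E) supplies the asymptotic commutativity needed for an argument in the style of [DHR, Part II]. Fix $D_\pm$ as in Lemma 1(d), and take the base point $q$ on the equator.

**Extending the morphisms.** By Lemma 1(b) and (11), for every $x\in\overline V$ we have $\alpha_x(\mathfrak B_q)\subset\mathfrak B_q$ and $\Gamma^\sigma_x\in\mathfrak B_q$. By normality, (12) holds on $\mathfrak B_q$ for these translations.

Let $\widehat{\mathfrak B}\supset\mathfrak A_M$ be the norm closure of $\bigcup_{x\in\overline V}\alpha_{-x}(\mathfrak B_q)$. It contains $\Gamma_x^\sigma$ for all $x\in\mathbb R^4$. The formula defining $\sigma_M$ extends $\sigma$ to a translation covariant endomorphism of $\widehat{\mathfrak B}$. This extension is normal on each $\alpha_x(\mathcal R(D))$ with $q\notin\overline D$. By (A), intertwiners remain intertwiners.

The map $x\mapsto\sigma(\Gamma^\tau_x)U_\sigma(x)$ is a representation of $\mathbb R^4$, so (13) holds for all translations. It follows that the extension of $\sigma\tau$ is the composite of the extensions.

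**Set-up.** Localize $\sigma,\bar\sigma,\tau$ in $D_+$. Take a unitary $T\in(\tau',\tau)$ with $\tau'$ localized in a cap $D'\Subset D_-$, and write $\Gamma_x=\Gamma_x^{\tau'}$. Let $E\ne0$ be the projection in $(\sigma\tau,\sigma\tau)$ belonging to $\rho$.

Suppose that $p\in\operatorname{sp}U_\sigma$ and $p'\in\operatorname{sp}U_\tau$, but $p+p'\notin\operatorname{sp}U_\rho$. Choose compact neighbourhoods $N$ of $p$ and $N'$ of $p'$ such that $N+N'$ misses $\operatorname{sp}U_\rho$. Let $\Psi\neq0$ have $U_\sigma$-momentum support in $N$. Let $f$ be a Schwartz function whose Fourier transform is supported in $N'$ and is nonzero at $p'$.

By cyclicity of $\Omega$, there is $A\in\mathcal R(D')$ such that
$$F=\int f(x)F(x)\,dx,\qquad F(x)=\Gamma_x\alpha_x(A),$$
satisfies $F\Omega\ne0$.

Let $\mathfrak C$ be the C\*-algebra generated by the translates of $\mathcal R(D_-)$. For small $x\in\overline V$, both $\Gamma_x$ and $F(x)$ lie in $\mathcal R(D_-)$. By the cocycle identity, every $\Gamma_y$ lies in $\mathfrak C$, and $F(y+x)=\Gamma_y\alpha_y(F(x))$. Splitting the integral into small pieces shows that $F\in\mathfrak C$. It also shows, by normality, that $\sigma$ may be taken under such integrals.

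Put $y_n=-ne_3$ and
$$F_n=T\,\Gamma_{y_n}\alpha_{y_n}(F)=\int f(x-y_n)\,\Gamma^\tau_x\alpha_x(TA)\,dx .$$
Then $\|F_n\Omega\|=\|F\Omega\|>0$. By (13),
$$\sigma(F_n)=\int f(x-y_n)\,U_{\sigma\tau}(x)\sigma(TA)U_\sigma(-x)\,dx .$$
This operator transfers momentum in $N'$. Hence
$$E\sigma(F_n)\Psi=0.\tag{14}$$

**Two asymptotic relations.** Let $X\in\mathfrak A_M\cup\mathcal R(D_+)$. By Lemma 1(d) and (E), the operators
$$[X,\alpha_{y_n}F],\qquad(\sigma-\iota)(\alpha_{y_n}F),\qquad(\tau'-\iota)(\alpha_{-y_n}X)$$
tend to $0$ in norm. Indeed, they vanish for large $n$ when $F$ is replaced by a generator of $\mathfrak C$ and $X$ is local or lies in $\mathcal R(D_+)$. Since $\tau'(X)\Gamma_y=\Gamma_y\,\alpha_y\tau'\alpha_{-y}(X)$, we obtain
$$\|\tau(X)F_n-F_nX\|\to0.\tag{15}$$

Write a small vector $y=-\delta e_3$ as $x_1-x_2$ with small $x_i\in V$. Then
$$\Gamma_y=\Gamma_{x_1}\alpha_y(\Gamma_{x_2}^*)\in\mathcal R(D_-)\,\alpha_y(\mathcal R(D_-)).$$
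So $\Gamma_{y_n}$ is a product of elements of the algebras $\alpha_{-te_3}(\mathcal R(D_-))$ with $t\ge0$. On these algebras $\sigma$ is the identity. With (2), this gives
$$\|\sigma(F_n)-\varepsilon(\tau,\sigma)F_n\|\to0 .\tag{16}$$

**Conclusion.** Apply $\sigma$ to (15) and use (14). This gives $E\sigma(F_n)\sigma_M(X)\Psi\to0$ for all $X\in\mathfrak A_M$. By (E), $\sigma_M$ is irreducible, so $E\sigma(F_n)\to0$ strongly. By (16), $E'F_n\to0$ strongly, where
$$E'=E\varepsilon(\tau,\sigma)\in(\tau\sigma,\sigma\tau).$$

Let $r,\bar r$ solve the conjugate equations for $\sigma$, and put $J=E'\tau(\bar r)\in(\tau,\sigma\tau\bar\sigma)$. It is nonzero, because $\sigma\tau(r^*)J=E'$. Since $\tau$ is irreducible, $J$ is a nonzero multiple of an isometry. But (15) with $X=\bar r$ gives
$$JF_n\Omega=E'F_n\bar r\,\Omega+o(1)\to0 .$$
This contradicts $\|F_n\Omega\|=\|F\Omega\|>0$. The proof of the Theorem is complete. ∎

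## 9. Consequences and scope

**Gauge group.** The Doplicher–Roberts theorem [DR] applies to any symmetric tensor C\*-category with irreducible unit, direct sums, subobjects and conjugates. Up to the Bose–Fermi sign in the symmetry, it identifies the category with the finite-dimensional unitary representations of a compact group. By (C), the covariant irreducible charges of finite statistics are therefore labelled by the dual of a compact group, which is no longer required to be Abelian. By (B) and (E), they determine pairwise inequivalent, irreducible, Poincaré covariant, positive energy representations of $\mathfrak A_M$.

**Masses.** Let $m_\sigma=\inf\{\sqrt{p^2}:p\in\operatorname{sp}U_\sigma\}$. In the situation of (D), Lorentz invariance gives $m_\rho\le m_\sigma+m_\tau$. Suppose that $\operatorname{sp}U_0$ contains a nonzero null vector, as it does when there are massless particles. Then (D) with $\tau=\iota$ gives
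$$\operatorname{sp}U_\sigma=\{p\in\overline V:p^2\ge m_\sigma^2\}.$$

**Finite statistics cannot be dropped.** By Lemma 2, a cap algebra contains isometries $w_1,w_2,\dots$ with $\sum w_iw_i^*=1$. Let $\sigma=\sum_i w_i(\cdot)w_i^*\in\Delta$. For any continuous unitary representation $Z$ of $\mathcal P$ on $\ell^2$,
$$U(\lambda)=\sum_{i,j}Z(\lambda)_{ij}\,w_iU_0(\lambda)w_j^*$$
is an implementation of $\sigma$, equivalent to $Z\otimes U_0$. So implementations need be neither unique nor of positive energy. Related phenomena for conformal nets are studied in [BCL]. We make no claim about irreducible morphisms of infinite statistics.

**Interpretation.** Section 7 of [BR] suggests that equivalent light-cone morphisms may have inequivalent Minkowski extensions, and that these extensions in general lack useful localization. Part (E) shows that neither happens for covariant morphisms of finite statistics. Since $\sigma_M$ is equivalent to the vacuum on every spacelike cone, the selection criterion and the covariance condition together appear too restrictive for charges measured by a flux at spacelike infinity. This last sentence is an interpretation and is not part of the Theorem.
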